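\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mc}{\overline{\mathcal{M}}_{k}^{d}(X)}
\newcommand{\RMc}{\mathbb{R}_{\tau}\overline{\mathcal{M}}_{k}^{d}(X)}
\newcommand{\Kd}{\mathcal{K}_{d',k'}^{d}}
\newcommand{\RKd}{\mathbb{R}_{\tau}\mathcal{K}_{d',k'}^{d}}
\newcommand{\Ext}{\mathcal{E}xt}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\begin{document}

\title{First Stiefel--Whitney class of real spaces of stable maps to a convex surface: a short proof of Puignau's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
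\maketitle

\begin{abstract}
Let $X$ be a real convex projective surface, and consider the space of genus zero stable maps to $X$ of class $d$ with $c_1(X)d-1$ marked points. For each of its natural real structures, Puignau expressed the first Stiefel--Whitney class of the real part in terms of boundary divisors. We give a short proof of his formula, which treats all boundary divisors and all real structures at once and does not use Welschinger's invariants. The coefficients are the binomial numbers $1+2+\dots+(m-1)$, obtained by twisting a line bundle of degree $-1$ on the universal curve. The only other term vanishes by Wu's formula for closed surfaces.
\end{abstract}

{\small
\noindent Keywords: stable maps, real algebraic varieties, characteristic classes.\\
AMS Classification: 14N35, 14P25, 14C17.}

\section*{Introduction}

Let $X$ be a smooth complex projective surface which is \emph{convex}, meaning that $H^1(\CP^1,u^*T_X)=0$ for every morphism $u:\CP^1\to X$. For $\delta\in H_2(X,\Z)$ put $k_\delta=c_1(X)\delta-1$; in particular $k_0=-1$. Fix a nonzero class $d$ and set $k=k_d$. The space $\Mc$ of $k$-pointed genus zero stable maps of class $d$ then has the same dimension as the target of the evaluation morphism $ev:\Mc\to X^k$. Its boundary, where the source is reducible, is a union of divisors $\Kd$. At a general point of $\Kd$ the source has two branches, one of which has class $d'$ and carries $k'>k_{d'}$ marked points.

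Suppose that $X$ has a real structure $c_X$ with ${c_X}_*d=-d$. Every $\tau\in S_k$ with $\tau^2=1$ determines real structures on $X^k$ and $\Mc$, whose real parts are denoted by the prefix $\R_\tau$. Welschinger's work \cite{W1,W2} shows that the first Stiefel--Whitney classes of these two real parts differ by boundary divisors contracted by $ev$. Puignau found which divisors occur.

\begin{theo*}[Puignau \cite{Pu}]
One has
$$w_1(\RMc)=(\R_\tau ev)^*w_1(\R_\tau X^k)+\sum_{d',\ k_{d'}<k'\le k}\epsilon_{d',k'}\,[\RKd]^\vee,$$
where $\epsilon_{d',k'}=1$ if $k'-k_{d'}\equiv2$ or $3 \pmod 4$, and $\epsilon_{d',k'}=0$ otherwise.
\end{theo*}

The proof in \cite{Pu} starts from Welschinger's orientation and carries explicit frames across each boundary divisor. It has separate arguments for $d'\ne0$ and $d'=0$, and for real and conjugate marked points. A second route to the condition modulo $4$ is due to Solomon \cite{So} and was developed by Chen and Zinger \cite{Ch,CZ}. There a Pin structure orients the determinants of Cauchy--Riemann operators, and one follows this orientation, together with one of the moduli space of pointed curves, through nodal degenerations. Kass, Levine, Solomon and Wickelgren \cite{KLSW} orient $ev$ algebraically by studying the singularities of the image curves. They work over the complement of a subset of codimension at least two in $X^k$, which leaves out the contracted divisors.

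The proof below chooses no orientation, does not examine the singularities of the image curves, and distinguishes no cases according to $d'$ or $\tau$. Let $\pi$ be the universal curve, $Z$ the divisor of marked points, and $\nu$ the virtual normal bundle of the universal map, which has rank one. There are three steps.
\begin{enumerate}
\item The relative first Chern class of $ev$ is $c_1(\pi_!L)-\pi_*c_2(\nu)$, where the line bundle $L=(\det\nu)(-Z)$ has degree $-1$ on the fibres.
\item The first term is a sum of boundary divisors, with coefficients $-\binom{k'-k_{d'}}{2}$.
\item The second term vanishes on the real part, by Wu's formula.
\end{enumerate}
We quote only the basic properties of stable maps and of characteristic classes listed in Section~\ref{prelim}.

Each step has antecedents. The bundle $L$ is used in \cite[\S1]{Le} to show that $ev$ is smooth at general points of the non-contracted boundary divisors. The passage from $\nu$ to $\det\nu$ is a standard integral form of Riemann--Roch (cf.\ \cite{De}). The canonical class of the space of stable maps was computed by Pandharipande \cite{Pa} for projective spaces, and modulo torsion in general by de Jong and Starr \cite{dJS}, who also compare line bundles with divisors made of branches of nodal fibres. The third step is a version of Whitney's theorem that a generic map from a closed surface to $\R^3$ has an even number of cross-caps \cite{Wh}. It uses the relation $w_2=w_1^2$ on $\R X$, which also provides the Pin structure in Solomon's approach. The contribution of this note is to combine these ingredients so that no wall-crossing analysis is needed.

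\tableofcontents

\section{Preliminaries}\label{prelim}

\subsection{Space of stable maps}

We may assume that $\Mc$ is not empty. Let $M=\Mc^*$ be the open set of stable maps with no nontrivial automorphism. An irreducible component of the source is called a \emph{branch}.

\begin{prop}[{\it Cf.} {\cite[Theorem 2, Lemma 10]{FP}, \cite[\S4, Appendix B]{GP}}]\label{moduli}
The space $\Mc$ is normal and projective, of pure dimension $2k$. For every stable map $(C,\underline z,u)$, the bundle $u^*T_X$ is globally generated and $H^1(C,u^*T_X)=0$. The open set $M$ is smooth and carries a universal curve $\pi:\U\to M$, with universal map $u:\U\to X$ and divisor of marked points $Z$. There is a canonical exact sequence
\begin{equation}\label{def}
0\to\Ext^0_\pi(\Omega_\pi(Z),\Oh)\to\pi_*u^*T_X\to T_M\to\Ext^1_\pi(\Omega_\pi(Z),\Oh)\to0 .
\end{equation}
\end{prop}

The outer terms of \eqref{def} are the relative Ext sheaves which govern the automorphisms and the deformations of the pointed source. Surjectivity on the right implies that the nodes are smoothed independently. Thus, near a node, $\U$ is given by $xy=t$, where $t$ is one of a system of local coordinates on $M$. In particular $\U$ is smooth, and sources with more than two branches occur in codimension two.

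\subsubsection{Real structures}

The real structure on $X^k$ is $(x_i)\mapsto(c_X(x_{\tau(i)}))$. The one on $\Mc$ sends $(C,(z_i),u)$ to $(\overline C,(z_{\tau(i)}),c_X\circ u)$, where $\overline C$ is the conjugate curve. Since the points of $M$ have no automorphisms, this involution lifts canonically to $\U$. Hence $M$, $\U$, $\pi$, $u$, $ev$, $Z$ and the sequence \eqref{def} are defined over $\R$. The individual marked points need not be real, but we only use their sum $Z$.

From now on, sheaves and cycles are taken over $\R$, while fibres and branches are understood over $\C$. We write $\R Y$ for the real part of a variety $Y$.

\subsection{Boundary}\label{boundary}

Consider a stable map with two branches $C'$ and $C''$, of classes $d'$ and $d''$, carrying $k'$ and $k''$ marked points. Since
$$(k'-k_{d'})+(k''-k_{d''})=1,$$
there is exactly one way to name the branches so that $k'>k_{d'}$. We let $\Kd$ be the closure of the locus of such maps with given $(d',k')$. It is empty for all but finitely many pairs, and every complex irreducible component of the boundary lies in exactly one $\Kd$.

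The letter $D$ will denote an irreducible component of the boundary over $\R$, or its trace on $M$. It is either an invariant complex component or the union of two conjugate ones. In the second case its real points lie in the intersection of the two, so they have codimension at least two. In both cases the integer
$$m_D=k'-k_{d'}\ge1$$
is well defined, because conjugation preserves $k'$ and $c_1(X)d'$.

\subsection{Characteristic classes}

Let $Y$ be a smooth quasi-projective variety over $\R$. We write $A^*(Y)$ for its Chow ring and $K(Y)$ for its Grothendieck group of vector bundles, or equivalently of coherent sheaves. For a proper morphism $f$ we put $f_!=\sum(-1)^iR^if_*$. We use the following classical facts.

\begin{enumerate}
\item[(A)] The first Chern class of a torsion sheaf is the sum of the prime divisors in its support, each weighted by the length of the sheaf at its generic point. For a subvariety $V$ of codimension at least two, $c_2(\Oh_V)$ is $-[V]$ if the codimension is two, and $0$ otherwise. A class in $K(Y)$ with rank $0$ and $c_1=0$ is an integral combination of such sheaves $\Oh_V$. See \cite[Examples 15.1.5, 15.3.1, 15.3.6]{Fu}.

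\item[(B)] There is a ring homomorphism $\cl:A^*(Y)\to H^*(\R Y,\Z/2\Z)$ which sends $[V]$ to the Poincar\'e dual $[\R V]^\vee$; this is zero if $\dim\R V<\dim V$. It commutes with proper push-forward. It sends $c_i(\xi)$ to $w_i(\R\xi)$, where $\R\xi$ is the real part of the virtual bundle $\xi$. See \cite[\S5]{BH}, and also \cite[\S1.6.2]{BW}.

\item[(C)] On a closed surface $\Sigma$, Wu's formula reads $w_2(\Sigma)=w_1(\Sigma)^2$ and $a^2=a\,w_1(\Sigma)$ for all $a\in H^1(\Sigma,\Z/2\Z)$. See \cite[\S11]{MS}.
\end{enumerate}

\section{Results}

\subsection{Topological aspects}\label{topo}

The space $\RMc$ may be singular. As in \cite{Pu}, its first Stiefel--Whitney class is defined through the manifold $\R M$. The next lemma serves only to show that this loses nothing.

\begin{lemm}\label{codim}
The complement of $M$ in $\Mc$ has codimension at least two.
\end{lemm}

\begin{proof}
On a non-contracted branch, $u^*T_X$ is globally generated and contains $T_{\CP^1}$, so it has degree at least $2$. Hence $k\ge1$, and $k\ge3$ if a multiple cover of class $d$ exists. Therefore a stable map with smooth source has no automorphism.

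Now take a general point of a boundary divisor. Since $k\ge1$, an automorphism preserves the two branches and fixes the node. On a contracted branch it is the identity, by stability. On a non-contracted branch the node can be moved freely, because global generation allows the map on the other branch to follow. So the node is not a critical point of $u$ on this branch, and the automorphism is again the identity.
\end{proof}

Thus $S=\RMc\setminus\R M$ has dimension at most $2k-2$, and the duality map
$$\vee:\ H_{2k-1}(\RMc,\Z/2\Z)\to H_{2k-1}(\RMc,S;\Z/2\Z)\cong H^1(\R M,\Z/2\Z)$$
is injective. We prove the formula in $H^1(\R M,\Z/2\Z)$. It then determines the homology class on all of $\RMc$ which is dual to the difference of the two Stiefel--Whitney classes. It also holds on the whole smooth locus, since removing a closed subvariety of codimension two is injective on $H^1$.

\begin{rema}
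In general $w_1$ does not extend over the singular points as a cohomology class. For conics in $\CP^2$, take a real double cover of a line, and attach at a real ramification point a contracted branch with the five marked points. Near this point the real part contains $\R^7\times(\R^3/{\pm1})$, whose smooth part is non-orientable in every neighbourhood of the origin.
\end{rema}

\subsection{Statement of the result}

The integer $\binom m2$ is odd exactly when $m\equiv2$ or $3\pmod4$. Puignau's theorem is therefore the following statement.

\begin{theo}\label{main}
Let $(X,c_X)$ be a real convex projective surface, let $d\in H_2(X,\Z)$ be nonzero with ${c_X}_*d=-d$, let $k=c_1(X)d-1$, and let $\tau\in S_k$ satisfy $\tau^2=1$. Then
$$w_1(\RMc)=(\R_\tau ev)^*w_1(\R_\tau X^k)+\sum_{d',\ k_{d'}<k'\le k}\binom{k'-k_{d'}}{2}[\RKd]^\vee .$$
\end{theo}

\section{Proof}

\subsection{The virtual normal bundle}

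In $K(\U)$, put
$$T_\pi=T_\U-\pi^*T_M,\qquad \nu=u^*T_X-T_\pi .$$
Both classes have rank one, and $\det T_\pi$ is the inverse of the relative dualizing sheaf $\omega_\pi$. Consider the line bundle
$$L=(\det\nu)(-Z)=u^*\det T_X\otimes\omega_\pi(-Z).$$

\begin{lemm}\label{normal}
In $A^1(M)$ one has $c_1(T_M)-ev^*c_1(T_{X^k})=c_1(\pi_!L)-\pi_*c_2(\nu)$.
\end{lemm}

\begin{proof}
The sheaf $\Omega_\pi$ has the locally free resolution $\pi^*\Omega_M\to\Omega_\U$, so \eqref{def} gives $T_M=\pi_!\big(u^*T_X-T_\pi(-Z)\big)$. On the other hand $ev^*T_{X^k}=\pi_!(u^*T_X|_Z)$. Subtracting,
\begin{equation}\label{index}
T_M-ev^*T_{X^k}=\pi_!\big(\nu(-Z)\big).
\end{equation}
By (A) we can write $\nu=\det\nu+\sum n_V\Oh_V$, with subvarieties $V\subset\U$ of codimension at least two, and then
\begin{equation}\label{split}
\nu(-Z)=L+\sum n_V\,\Oh_V(-Z),\qquad c_2(\nu)=-\sum_{\operatorname{codim}V=2}n_V[V].
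\end{equation}
Note that $\dim V\le\dim M-1$. If $\pi(V)$ is a divisor, then $V$ has codimension two and is generically finite over $\pi(V)$, of some degree $e$. In this case (A) gives
$$c_1\big(\pi_!\Oh_V(-Z)\big)=e\,[\pi(V)]=\pi_*[V].$$
Otherwise $\pi(V)$ has codimension at least two, and $V$ contributes neither to $c_1(\pi_!(\nu(-Z)))$ nor to $\pi_*c_2(\nu)$. The lemma now follows from \eqref{index} and \eqref{split}.
\end{proof}

\subsection{Contribution of the boundary}

On a smooth fibre, $L$ has degree $c_1(X)d-2-k=-1$. On the general fibre $C'\cup C''$ over a boundary component $D$, the sheaf $\omega_\pi$ has degree $-1$ on each branch, so
$$\deg L|_{C'}=c_1(X)d'-1-k'=-m_D,\qquad \deg L|_{C''}=m_D-1 .$$

\begin{lemm}\label{twist}
In $A^1(M)$ one has $c_1(\pi_!L)=-\sum_D\binom{m_D}{2}[D]$.
\end{lemm}

\begin{proof}
We prove this for every line bundle $L$ of degree $-1$ on the fibres, where $m_D\ge1$ is defined by the condition that $L$ has degrees $(-m_D,m_D-1)$ over the general point of $D$. We use induction on $\sum m_D$.

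Suppose that all $m_D$ equal $1$. Outside a subset of codimension two in $M$, the restriction of $L$ to a fibre has degree $-1$ on $\CP^1$, or degrees $(-1,0)$ on two branches. It has no nonzero section and its Euler characteristic is zero, so it has no cohomology. The sheaves $R^i\pi_*L$ are then supported in codimension at least two, and $c_1(\pi_!L)=0$.

Suppose now that $m=m_D\ge2$ for some $D$. Let $E\subset\U$ be the divisor swept out by the branches of degree $-m$ over $D$. It is defined over $\R$, since $L$ is. The local equation $xy=t$ shows that $\Oh(E)$ has degree $1$ on the other branch. Its total degree is $0$, so it has degree $-1$ on the branch contained in $E$. Replacing $L$ by $L(-E)$ therefore lowers $m_D$ by one and changes nothing over the other components. The exact sequence $0\to L(-E)\to L\to L|_E\to0$ and (A) give
$$c_1(\pi_!L)-c_1\big(\pi_!L(-E)\big)=\chi\big(\CP^1,\Oh(-m)\big)\,[D]=-(m-1)[D].$$
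Since $\binom m2=\binom{m-1}2+(m-1)$, this completes the induction.
\end{proof}

\subsection{Contribution of the second Chern class}

\begin{lemm}\label{wu}
In $H^1(\R M,\Z/2\Z)$ one has $\pi_*w_2(\R\nu)=0$.
\end{lemm}

\begin{proof}
It suffices to evaluate this class on a smooth loop $\gamma:S^1\to\R M$ transverse to the proper map $\pi:\R\U\to\R M$. The fibre product $\Sigma=S^1\times_{\R M}\R\U$ is a closed surface. If $j:\Sigma\to\R\U$ is the projection, then
$$\langle\pi_*w_2(\R\nu),[\gamma]\rangle=\langle w_2(j^*\R\nu),[\Sigma]\rangle .$$
By transversality the sequence
$$0\to T_\Sigma\to \underline{\R}\oplus j^*T_{\R\U}\to j^*\pi^*T_{\R M}\to0$$
is exact, where $\underline\R$ is the trivial line bundle coming from $S^1$. So, with $f=u\circ j:\Sigma\to\R X$, we have $j^*\R\nu=f^*T_{\R X}+\underline\R-T_\Sigma$.

Put $a=f^*w_1(\R X)$ and $b=w_1(\Sigma)$. Applying (C) to the closed surfaces $\R X$ and $\Sigma$, we get
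$$w(j^*\R\nu)=\frac{1+a+a^2}{1+b+b^2}=(1+a+a^2)(1+b).$$
The term of degree two is $a^2+ab$, which vanishes by (C).
\end{proof}

\subsection{Conclusion}

Lemmas~\ref{normal} and~\ref{twist} give the identity
$$c_1(T_M)=ev^*c_1(T_{X^k})-\sum_D\binom{m_D}{2}[D]-\pi_*c_2(\nu)$$
in $A^1(M)$. Apply the homomorphism $\cl$ of (B). The last term becomes $\pi_*w_2(\R\nu)$, which is zero by Lemma~\ref{wu}. Hence
$$w_1(\R M)=(\R_\tau ev)^*w_1(\R_\tau X^k)+\sum_D\binom{m_D}{2}[\R D]^\vee .$$
By Section~\ref{boundary}, only the invariant complex components of the boundary contribute to this sum or to the classes $[\RKd]$. Grouping these components according to $(d',k')$ proves Theorem~\ref{main}.\qed

\end{document}
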